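\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\io}{io}
\DeclareMathOperator{\im}{im}
\newcommand{\D}{\Delta}
\newcommand{\e}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Skew derivations and Hopf algebras of GK-dimension one]{Skew derivations and the classification of prime regular Hopf algebras of GK-dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Brown--Zhang and Wu--Liu--Ding, of affine prime regular Hopf algebras of GK-dimension one. The homological integral yields two skew derivations, and the generators and relations are found by applying them. No earlier case of the noncommutative classification is assumed. We also give a short construction of the non-pointed examples $D(m,d,\xi)$.
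\end{abstract}

\maketitle

\section{Introduction}

We work over a fixed algebraically closed field $k$ of characteristic zero. An algebra is \emph{affine} if it is finitely generated, and \emph{regular} if its global dimension is finite.

The affine prime regular Hopf algebras $H$ of Gelfand--Kirillov dimension (GK-dimension) one were determined in several stages. Lu, Wu and Zhang \cite{LWZ} introduced the homological integral and showed that its order $\io(H)$ is the PI-degree of $H$. Liu \cite{Liu} found an unexpected family of examples. Brown and Zhang \cite{BZ} enlarged this family, defined the integral minor $\im(H)$, and settled the cases $\im(H)=1$ and $\im(H)=\io(H)$. Wu, Liu and Ding \cite{WLD} then discovered the Hopf algebras $D(m,d,\xi)$ and proved that these complete the list. For later developments see \cite{Liu2} and the survey \cite{BZ2}.

The proof in \cite{WLD} applies the theorem of Brown and Zhang to a Hopf subalgebra of $H$. It then recovers $H$ by counting ranks over the centre and solving for a family of unknown Laurent polynomials in the product, coproduct and antipode. Our purpose is to prove the whole classification (Theorem \ref{main}) by one direct argument. We use neither the theorem of Brown and Zhang nor the equality of $\io(H)$ with the PI-degree. The results that we do quote are stated in Subsection \ref{quoted}.

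The idea is as follows. The integral is a character $\pi$ of $H$, and its two winding automorphisms give $H$ a bigrading. Regularity provides one more functional $\partial$, which represents a nonsplit extension of the trivial module by $\pi$. The right and left hit actions of $\partial$ are commuting skew derivations $E$ and $F$ of $H$, and they do three things.
\begin{enumerate}
\item Their kernels show that the identity component $K$ of the bigrading is a Hopf subalgebra. So $K$ is a polynomial ring or a Laurent polynomial ring.
\item When $\im(H)>1$, a homogeneous solution of $E(y)=1$ is skew-primitive, with group-like element $g=F(y)$.
\item In the case leading to $D(m,d,\xi)$, one starts from a single relation $yv=\xi x^dvy$. Applying $E$ gives the action of $y$ on the remaining generators, and applying $F$ gives their coproduct.
\end{enumerate}

Several ingredients are not new. The bigrading, the commutativity of the invariant subalgebras and the automorphisms $\sigma_\alpha$ of Section 2 come from \cite{LWZ} and \cite[Sections 2 and 5]{BZ}; we include short proofs. That $K$ is a Hopf subalgebra was proved in \cite{BZ} in the two cases treated there, and was known in general from the classification (compare \cite{BC}). The division into a primitive and a group-like case follows \cite{BZ,WLD}. Three short arguments are adapted from \cite{WLD}, as indicated where they occur. Goodearl and Zhang \cite{GZ} used derivations arising from $\Ext^1_H(k,k)$ to classify Hopf domains of GK-dimension two. Functionals like $\partial$ appear in the finite duals computed from the finished list in \cite{LL}. What is new here is to take $\partial$ as the starting point of the classification.

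Section 2 sets up the operators and recalls the pointed examples. Section 3 contains the one product formula that we need. In Section 4 we define $D(m,d,\xi)$ and reprove that it has the required properties; the classification uses only the definition. Sections 5 and 6 carry out steps (1) and (2). The primitive case is treated in Section 7, and the group-like case and the main theorem in Section 8.

\section{Preliminaries}

Except in Sections 3 and 4, $H$ is an affine prime regular Hopf algebra of GK-dimension one, with structure maps $\D,\e,S$. We write $\D(h)=\sum h_1\otimes h_2$, denote convolution by $*$, and let $\mu_n$ be the group of $n$th roots of unity in $k$.

\subsection{Quoted results}\label{quoted}
We use the following general facts.

\noindent$\bullet$ An affine prime algebra of GK-dimension one is noetherian and is a finite module over its centre \cite{SW}. Its nonzero ideals have finite codimension \cite[Proposition 3.15]{KL}.

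\noindent$\bullet$ An affine noetherian PI Hopf algebra is AS-Gorenstein and Cohen--Macaulay \cite[Theorems 0.1 and 0.2]{WZ}, and its antipode is bijective \cite{Sk}. Thus $H$ has global dimension one, and its left homological integral $\int^l=\Ext^1_H(k,H)$ is one-dimensional.

\noindent$\bullet$ The invariants of a finite group acting on an affine noetherian $k$-algebra form an affine algebra \cite{MS}.

\noindent$\bullet$ An affine commutative Hopf domain of dimension one is $k[z]$ with $z$ primitive, or $k[x^{\pm1}]$ with $x$ group-like \cite[Theorem 20.5]{Hu}.

\noindent$\bullet$ Let $T$ be a $k$-algebra strongly graded by a finite group, with identity component $T_1$. Its components are finitely generated projective $T_1$-modules on both sides. A graded ideal is generated on either side by its intersection with $T_1$. By Maschke's theorem, $\operatorname{gl.dim}T\leqslant\operatorname{gl.dim}T_1$. See \cite[Chapter 3]{NV}.

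\subsection{The integral and two skew derivations}
Let $\pi:H\to k$ be the character by which $H$ acts on the right of $\int^l$. For characters $\chi,\psi$ of $H$, a \emph{$(\chi,\psi)$-derivation} is a functional $\delta$ with
$$\delta(ab)=\chi(a)\delta(b)+\delta(a)\psi(b).$$
It is \emph{inner} if it is a multiple of $\chi-\psi$. These derivations modulo the inner ones form $\Ext^1_H(k_\psi,k_\chi)$.

\begin{lemma}\label{ext}
The space $\Ext^1_H(k_\psi,k_\chi)$ is one-dimensional if $\chi=\pi*\psi$, and is zero otherwise. The character $\pi$ has finite order.
\end{lemma}
\begin{proof}
The map $\delta\mapsto\delta*\psi^{-1}$ reduces the first assertion to $\psi=\e$. Since $\ker\e$ is a finitely generated projective module, $\Ext^1_H(k,k_\chi)\cong\int^l\otimes_Hk_\chi$, and the assertion follows. Characters joined by a nonsplit extension agree on the centre $Z$. So all powers of $\pi$ factor through the finite-dimensional algebra $H/(Z\cap\ker\e)H$.
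\end{proof}

Let $n$ be the order of $\pi$. Conjugation by $\pi$ is an operator of finite order on the space of $(\pi,\e)$-derivations, so it has an eigenvector $\partial$ which is not inner:
$$\pi*\partial=\gamma\,\partial*\pi,\qquad \gamma\in\mu_n.$$
Let $m$ be the order of $\gamma$. (In the notation of \cite{BZ}, $n=\io(H)$; it turns out that $m=\im(H)$.) Define
$$L(h)=\sum\pi(h_1)h_2,\quad R(h)=\sum h_1\pi(h_2),\quad F(h)=\sum\partial(h_1)h_2,\quad E(h)=\sum h_1\partial(h_2).$$
Here $L$ and $R$ are the winding automorphisms. Each of $L,F$ commutes with each of $R,E$, and the definitions give
\begin{gather}
E(ab)=E(a)b+R(a)E(b),\qquad F(ab)=F(a)b+L(a)F(b),\label{leib}\\
\D E=(\id\otimes E)\D,\qquad \D F=(F\otimes\id)\D,\qquad (E\otimes\id)\D=(\id\otimes F)\D,\label{hit}\\
RE=\gamma ER,\qquad FL=\gamma LF,\qquad \e E=\e F=\partial,\qquad \e R=\e L=\pi.\label{comm}
\end{gather}
The identities \eqref{hit} also hold with $R,L$ in place of $E,F$. Passing to $H^{\rm cop}$ exchanges $L$ with $R$, $E$ with $F$, and $\gamma$ with $\gamma^{-1}$. So each statement below has a \emph{mirror image}, which we use freely.

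\subsection{The bigrading}
For $\alpha,\beta\in\mu_n$ put
$$H^l_\alpha=\ker(L-\alpha),\qquad H^r_\beta=\ker(R-\beta),\qquad H_{\alpha,\beta}=H^l_\alpha\cap H^r_\beta,$$
and let
$$A=H^l_1,\qquad A'=H^r_1,\qquad K=H_{1,1}.$$
Then $H=\bigoplus H_{\alpha,\beta}$ is a bigraded algebra, $\e(H_{\alpha,\beta})=0$ for $\alpha\neq\beta$, and
$$E(H_{\alpha,\beta})\subseteq H_{\alpha,\gamma\beta},\qquad F(H_{\alpha,\beta})\subseteq H_{\gamma^{-1}\alpha,\beta},\qquad \D(H_{\alpha,\beta})\subseteq\bigoplus_{\nu\in\mu_n} H_{\alpha,\nu}\otimes H_{\nu,\beta}.$$
Write $\D=\sum_\nu\D_\nu$ according to the last decomposition. The third identity in \eqref{hit} becomes
\begin{equation}\label{shift}
(E\otimes\id)\D_\nu=(\id\otimes F)\D_{\gamma\nu}.
\end{equation}

\begin{lemma}\label{strong}
We have $\e(H_{\alpha,\alpha})\neq0$ for all $\alpha\in\mu_n$, and $H=\bigoplus H^l_\alpha$ is strongly graded.
\end{lemma}
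\begin{proof}
On $H^l_\beta$ we have $\pi^i=\beta^i\e$. If $\e$ vanished on $H_{\alpha,\alpha}$, it would vanish on $H^l_\alpha$, and then $\sum_{i=0}^{n-1}\alpha^{-i}\pi^i=0$. This contradicts the linear independence of characters. Now take $v\in H^l_\alpha$ with $\e(v)=1$. Then $1=\sum v_1S(v_2)\in H^l_\alpha H$, so $1\in H^l_\alpha H^l_{\alpha^{-1}}$.
\end{proof}

Let $\fa=A\cap\ker\e$.

\begin{proposition}\label{local}
\emph{(a)} $A$ is a commutative domain, and every nonzero element of any $H^l_\alpha$ is a nonzero-divisor in $H$.

\emph{(b)} There is an action $\alpha\mapsto\sigma_\alpha$ of $\mu_n$ on the algebra $A$, commuting with $R$ and preserving $\e$, such that $va=\sigma_\alpha(a)v$ for $v\in H^l_\alpha$ and $a\in A$.

\emph{(c)} There is $s\in\fa$ such that the $\fa$-adic completion embeds $A$ in $k[[s]]$, and
$$\partial(s)\neq0,\qquad R(s)=\gamma^{-1}s,\qquad \sigma_\alpha(s)=\alpha s.$$

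\emph{(d)} $R|_A=\sigma_{\gamma^{-1}}$. The automorphism $\sigma_\alpha$ is trivial on $K$ if and only if $\alpha\in\mu_m$. Also $H_{\alpha,\beta}=0$ unless $\alpha\beta^{-1}\in\mu_m$.
\end{proposition}
\begin{proof}
(a) The ideal $J=\bigcap_i\ker\pi^i$ is stable under $L$, so $J=\fa H=H\fa$ and $J^r\cap A=\fa^r$. We have $H/J\cong k^n$. By Lemma \ref{ext}, the bimodule $J/J^2$ is a direct sum of $n$ lines, dual to the spaces $\Ext^1_H(k_{\pi^i},k_{\pi^{i+1}})$. These lines are permuted cyclically by $L$. Taking invariants gives $\dim\fa/\fa^2=1$.

Suppose that $J^r=J^{r+1}$ for some $r\geqslant1$. Choose a simple submodule $k_\psi$ of $H/J^r$; here $\psi$ is a power of $\pi$. Then $\Hom_H(J^r,k_{\pi*\psi})=0$, so $\Ext^1_H(H/J^r,k_{\pi*\psi})=0$. But this space maps onto $\Ext^1_H(k_\psi,k_{\pi*\psi})\neq0$, because $\Ext^2_H=0$. Hence the powers of $J$ decrease strictly. Their intersection has infinite codimension and is therefore zero. It follows that $A/\fa^r=k[s]/(s^r)$ and $A\subseteq k[[s]]$ for any $s\in\fa\setminus\fa^2$. So $A$ is a commutative domain.

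As $H$ is projective over $A$ on both sides, nonzero elements of $A$ are nonzero-divisors in $H$. If $0\neq v\in H^l_\alpha$, then $vH^l_{\alpha^{-1}}$ and $H^l_{\alpha^{-1}}v$ contain such elements, so $v$ is a nonzero-divisor too.

(b) Write $1=\sum v_iw_i$ with $v_i\in H^l_\alpha$ and $w_i\in H^l_{\alpha^{-1}}$, and set $\sigma_\alpha(a)=\sum v_iaw_i$. For $v\in H^l_\alpha$ the elements $w_iv\in A$ commute with $a$, so $\sigma_\alpha(a)v=va$. By (a) this equation determines $\sigma_\alpha(a)$, and the other assertions follow from it.

(c) The functional $\partial$ vanishes on $\fa^2$. It does not vanish on $\fa$: otherwise it would factor through the semisimple algebra $H/J$ and be inner. So it identifies $\fa/\fa^2$ with $k$. Let $a\in\fa$. Then $\partial(Ra)=\gamma^{-1}\partial(La)=\gamma^{-1}\partial(a)$. Applying $\partial$ to $va=\sigma_\alpha(a)v$, with $\e(v)=1$, gives $\partial(\sigma_\alpha(a))=\alpha\partial(a)$. Now choose $s\in\fa\setminus\fa^2$ to be a common eigenvector of $R$ and the $\sigma_\alpha$.

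(d) By (c), $R|_A=\sigma_{\gamma^{-1}}$ and $K=A\cap k[[s^m]]$. Since $s^m\in K$, the second assertion follows. If $H_{\alpha,\beta}\neq0$, then $0\neq H_{\alpha,\beta}H_{\alpha^{-1},\alpha^{-1}}\subseteq H_{1,\beta\alpha^{-1}}$, and the eigenvalues of $R$ on $A$ lie in $\mu_m$.
\end{proof}

\subsection{The pointed examples}\label{examples}
The following are affine prime regular Hopf algebras of GK-dimension one \cite[Section 3]{BZ}.

\noindent$\bullet$ \emph{The commutative examples} $k[z]$ and $k[x^{\pm1}]$.

\noindent$\bullet$ \emph{The group algebra} $k\mathbb D$ of $\mathbb D=\langle x,v\mid v^2=1,\ vxv=x^{-1}\rangle$.

\noindent$\bullet$ \emph{The infinite dimensional Taft algebras} $H(n,t,\xi)$. Here $n>1$, $0\leqslant t<n$, and $\xi$ is a primitive $n$th root of $1$. The generators are a group-like element $v$ and an element $y$, with
$$v^n=1,\qquad yv=\xi vy,\qquad \D(y)=y\otimes v^t+1\otimes y.$$

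\noindent$\bullet$ \emph{The generalized Liu algebras} $B(m,\omega,\gamma)$. Here $m,\omega\geqslant1$ and $\gamma$ is a primitive $m$th root of $1$. The generators are group-like elements $x^{\pm1},g^{\pm1}$ and an element $y$, with $\D(y)=y\otimes g+1\otimes y$ and
\begin{equation}\label{liu}
xg=gx,\qquad xy=yx,\qquad yg=\gamma gy,\qquad y^m=1-x^\omega=1-g^m.
\end{equation}

\section{A product formula}

Fix integers $m\geqslant2$, $d\geqslant1$ and a primitive $2m$th root of unity $\xi$. Put $\gamma=\xi^2$ and $\omega=md$. For $i,l\in\Z$ and $0\leqslant r<m$ define
$$\phi_i=1-\gamma^{-i-1}x^d,\qquad \theta_l=(-1)^l\xi^{l^2},\qquad P_r(z)=\prod_{j=r+1}^{m-1}(1-\gamma^{-j}x^dz).$$
Both $\phi_i$ and $\theta_i$ depend only on $i$ modulo $m$. Any $m$ consecutive $\phi_i$ are pairwise coprime, with product $1-x^\omega$. The polynomial $P_r$ has degree $m-1-r$ in $z$, and
$$P_r(\gamma^l)=\phi_{r-l}\phi_{r-l+1}\cdots\phi_{m-2-l},\qquad P_0(z)=\sum_{j=0}^{m-1}(x^dz)^j.$$

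\begin{lemma}\label{prod}
Let $x^{\pm1},y$ and $u_i$ $(i\in\Z/m)$ be elements of an algebra such that $xy=yx$ and
\begin{equation}\label{xy}
xu_i=u_ix^{-1},\qquad yu_i=\phi_iu_{i+1}=\xi x^du_iy.
\end{equation}
Then
\begin{equation}\label{diag}
\phi_{-l-1}u_{-l}u_l=\theta_l\phi_{-1}u_0^2\qquad(l\in\Z/m).
\end{equation}
Suppose also that left multiplication by $1-x^\omega$ is injective, and that $u_0^2=\rho P_0(1)g$ for some $\rho\in k[x^{\pm1}]$ and some element $g$. Then
$$u_{r-l}u_l=\theta_l\,\rho P_r(\gamma^l)y^rg\qquad(0\leqslant r<m,\ l\in\Z/m).$$
\end{lemma}
\begin{proof}
Computing $\xi x^du_{-l-1}yu_l$ in two ways gives
$$\phi_{-l-1}u_{-l}u_l=\xi(x^d-\gamma^{-l-1})u_{-l-1}u_{l+1}=-\xi\gamma^{-l-1}\phi_{-l-2}u_{-l-1}u_{l+1}.$$
Since $\theta_l=-\xi\gamma^{-l-1}\theta_{l+1}$, induction yields \eqref{diag}. Multiply \eqref{diag} on the left by $P_r(\gamma^l)y^r$ and use $y^ru_{-l}=\phi_{-l}\cdots\phi_{r-1-l}u_{r-l}$. The left side becomes $(1-x^\omega)u_{r-l}u_l$. The right side becomes $(1-x^\omega)\theta_l\rho P_r(\gamma^l)y^rg$.
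\end{proof}

\section{The non-pointed examples}

\subsection{Definition of $D(m,d,\xi)$}\label{defD}
Keep the notation of Section 3. Assume that $(m+1)d$ is even, and put $e=-(m+1)d/2$. The algebra $D=D(m,d,\xi)$ has generators $x^{\pm1},g^{\pm1},y$ and $u_i$ $(i\in\Z/m)$. Its relations are \eqref{liu}, \eqref{xy} and
\begin{gather}
u_ig=\gamma^ix^{-2d}gu_i,\label{ug}\\
u_{r-l}u_l=\tfrac1m\theta_l\,x^eP_r(\gamma^l)y^rg\qquad(0\leqslant r<m,\ l\in\Z/m).\label{uu}
\end{gather}
The element $h=x^{-d}g$ satisfies $h^m=1$, $yh=\gamma hy$ and $u_ih=\gamma^ihu_i$. The coproduct and counit are those of $B(m,\omega,\gamma)$ on $x,g,y$, and
\begin{equation}\label{Du}
\D(u_i)=\sum_{j\in\Z/m}\gamma^{j(i-j)}u_j\otimes h^ju_{i-j},\qquad \e(u_i)=\delta_{i,0}.
\end{equation}
This is the definition of \cite[Subsection 4.1]{WLD}. The three cases of the formula given there for $u_iu_j$ are \eqref{uu} with $l=j$ and $r\equiv i+j \pmod m$, since $\theta_j=(-1)^{-j}\xi^{-j}\gamma^{j(j+1)/2}$. The relations show that $D$ is spanned as a left $k[x^{\pm1}]$-module by
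\begin{equation}\label{basis}
y^ig^j,\quad g^ju_i\qquad(0\leqslant i,j<m).
\end{equation}

\subsection{Properties of $D(m,d,\xi)$}
The next two propositions are due to \cite{WLD}. We need them only for the converse part of Theorem \ref{main}.

\begin{proposition}\label{Dalg}
The elements \eqref{basis} form a basis of $D$ over $k[x^{\pm1}]$, and $D$ is affine, noetherian, prime and regular of GK-dimension one.
\end{proposition}
\begin{proof}
The ring $D_0=k[x^{\pm1},y]/(y^m-1+x^\omega)$ is a Dedekind domain. Its fraction field $\Lambda$ has an automorphism $\sigma$ of order $2m$ given by $\sigma(x)=x^{-1}$ and $\sigma(y)=\xi^{-1}x^{-d}y$. Let $p=\frac1mx^eP_0(1)$. Then $x^dp$ is fixed by $\sigma$, so we can form the simple cyclic algebra
$$Q=\bigoplus_{i=0}^{2m-1}\Lambda u^i,\qquad ua=\sigma(a)u\quad(a\in\Lambda),\qquad u^{2m}=(x^dp)^m.$$
Set $g=p^{-1}u^2$ and $u_i=(\phi_0\cdots\phi_{i-1})^{-1}y^iu$, noting that $u_m=u_0=u$. The relations \eqref{liu}, \eqref{xy} and \eqref{ug} are immediate, and \eqref{uu} follows from Lemma \ref{prod}. The elements \eqref{basis} are linearly independent over $k[x^{\pm1}]$ in $Q$. So they form a basis of $D$, and $D\subseteq Q$. In particular $D$ is noetherian of GK-dimension one.

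Inverting the nonzero elements of the central subalgebra $k[x+x^{-1}]$ turns $D$ into $Q$, so $D$ is prime. Grade $D$ by $\Z/2m$ according to the power of $u$. The identity component is $D_0$. The grading is strong, because $\sum_l\theta_l^{-1}u_{-l}u_l=x^eg$ is a unit. Hence $\operatorname{gl.dim}D\leqslant1$.
\end{proof}

\begin{proposition}\label{Dhopf}
$D$ is a Hopf algebra, and it is not pointed.
\end{proposition}
\begin{proof}
\emph{Step 1: $\e$ and $\D$ respect the relations.} For $\e$ this is clear, since $P_0(\gamma^l)$ takes the value $m\delta_{l,0}$ at $x=1$. For $\D$, the relations \eqref{liu} are those of $B(m,\omega,\gamma)$, while \eqref{ug} and the first relation in \eqref{xy} hold term by term. Let $t_j$ and $T_j$ be the $j$th summands of $\D(u_i)$ and $\D(u_{i+1})$. With $X=x^d\otimes1$ and $Y=1\otimes x^d$,
\begin{align*}
(1\otimes y)t_j&=(1-\gamma^{j-i-1}Y)T_j, & (y\otimes g)t_{j-1}&=\gamma^{j-i-1}Y(1-\gamma^{-j}X)T_j,\\
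\xi XYt_j(1\otimes y)&=\gamma^{-j}X(1-\gamma^{j-i-1}Y)T_j, & \xi XYt_{j-1}(y\otimes g)&=(1-\gamma^{-j}X)T_j.
\end{align*}
Each row adds up to $(1-\gamma^{-i-1}XY)T_j=\D(\phi_i)T_j$. This gives the rest of \eqref{xy}.

By Lemma \ref{prod}, applied in $D\otimes D$, it remains to check \eqref{uu} for $r=l=0$. Let $r'\in\{0,\dots,m-1\}$ be congruent to $-r$. Using $\theta_l\theta_{-l}=\gamma^{l^2}$, we get
\begin{align*}
\D(u_0)^2&=\sum_{r,l}\gamma^{-r^2+rl-l^2}u_{r-l}u_l\otimes h^ru_{l-r}u_{-l}\\
&=\frac1{m^2}\sum_r\gamma^{-r^2}\Big(\sum_l\gamma^{rl}P_r(\gamma^l)\otimes P_{r'}(\gamma^{-l})\Big)(x^ey^rg\otimes h^rx^ey^{r'}g).
\end{align*}
For $r\neq0$, only the powers $z,\dots,z^{m-1}$ occur in $z^rP_r(z)\otimes P_{m-r}(z^{-1})$, so the inner sum vanishes. For $r=0$ it equals $m\sum_{j=0}^{m-1}(XY)^j$. Thus $\D(u_0)^2=\D(\frac1mx^eP_0(1)g)$.

\emph{Step 2: the coalgebra.} Put $c_{ji}=\gamma^{j(i-j)}h^ju_{i-j}$ for $i,j\in\Z/m$, so that $c_{0i}=u_i$. By \eqref{Du}, $\D(c_{ji})=\sum_lc_{jl}\otimes c_{li}$ and $\e(c_{ji})=\delta_{j,i}$. So the $c_{ji}$ span an $m\times m$ matrix coalgebra $C$, and
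$$D=B(m,\omega,\gamma)\oplus\bigoplus_{j\in\Z}x^jC$$
is a direct sum of coalgebras. Hence $D$ is a bialgebra which is not pointed.

\emph{Step 3: the antipode.} We need a convolution inverse of $\id$ on each summand. Since $B(m,\omega,\gamma)$ is a Hopf algebra and $x$ is a unit, it suffices to invert the matrix $(c_{ji})$ over $D$. Put $b_{ji}=\theta_{i-j}^{-1}\gamma^{i(i-j)}u_{i-j}$. If $r\equiv i-t\pmod m$ and $0\leqslant r<m$, then
$$\sum_jc_{tj}b_{ji}=\tfrac1m\gamma^{tr}h^tx^e\Big(\sum_l\gamma^{rl}P_r(\gamma^l)\Big)y^rg=\delta_{t,i}\,h^tx^eg,$$
because only $z^r,\dots,z^{m-1}$ occur in $z^rP_r(z)$. So $(c_{ji})$ has a right inverse. This inverse is two-sided since $D$ is noetherian.
\end{proof}

\section{The Hopf subalgebra $K$}

We return to the Hopf algebra $H$ and the notation of Section 2.

\begin{lemma}\label{inj}
Let $m>1$. Then $E(K)=F(K)=0$. For $\beta\neq1$, the map $E$ is injective on $H_{1,\beta}$ and the map $F$ is injective on $H_{\beta,1}$.
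\end{lemma}
\begin{proof}
Let $a\in H_{1,\beta}$, with $\beta$ arbitrary. Apply $E$ to $as=sa$. All terms lie in the commutative domain $A$, and \eqref{leib} gives
$$(1-\gamma^{-1})\,sE(a)=(1-\beta)\,E(s)a.$$
Here $\gamma\neq1$, and $E(s)\neq0$ because $\e E(s)=\partial(s)$. This proves the assertions about $E$. Those about $F$ are their mirror images.
\end{proof}

In particular, when $m>1$ the maps $E$ and $F$ are $K$-linear on both sides.

\begin{lemma}\label{ker}
Let $m>1$. Then $N=\ker E$ is a left coideal contained in $\bigoplus_\alpha H_{\alpha,\alpha}$, and $N\cap A'=K$.
\end{lemma}
\begin{proof}
By \eqref{leib}--\eqref{comm}, $N$ is a bigraded subalgebra and a left coideal. It is stable under $F$, which commutes with $E$.

Suppose that $0\neq b\in N\cap H_{\alpha,1}$ with $\alpha\neq1$. Then $\alpha=\gamma^j$ with $0<j<m$. By Lemma \ref{inj} we may replace $b$ by $F^{j-1}(b)$ and assume that $\alpha=\gamma$. The mirror image of Proposition \ref{local}(c) provides $s'\in H_{\gamma,1}$ with $\partial(s')\neq0$. As $s'b^{m-1}\in K$, we get
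$$0=E(s'b^{m-1})=E(s')b^{m-1}.$$
This is impossible, since $E(s')\neq0$ and $b$ is a nonzero-divisor. So $N\cap A'=K$.

Now let $0\neq b\in N\cap H_{\alpha,\beta}$. The counit does not vanish on the nonzero left coideal $N\cap H^r_\beta$, so there is $0\neq v\in N\cap H_{\beta,\beta}$. Then $0\neq bv^{n-1}\in N\cap H_{\alpha\beta^{-1},1}$, whence $\alpha=\beta$.
\end{proof}

\begin{proposition}\label{K}
$K$ is a Hopf subalgebra of $H$. Either $K=k[z]$ with $z$ primitive, or $K=k[x^{\pm1}]$ with $x$ group-like.
\end{proposition}
\begin{proof}
If $m=1$, then $K=A'$ by Proposition \ref{local}(d). If $m>1$, then $K=N\cap A'$. In both cases $K$ is a left coideal. By the mirror argument it is a right coideal, so it is a subcoalgebra. It is stable under $S$ because $LS=SR^{-1}$ and $RS=SL^{-1}$. Being the algebra of invariants of $\langle L,R\rangle$, it is affine. Finally, $K$ is a commutative domain inside $H$ which contains the transcendental element $s^m$, so it has dimension one.
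\end{proof}

We speak of the \emph{primitive case} and the \emph{group-like case} accordingly.

\section{From $K$ to $A$}

\begin{proposition}\label{yg}
Let $m>1$. There is $y\in H_{1,\gamma^{-1}}$ with $E(y)=1$. The element $g=F(y)\in H_{\gamma^{-1},\gamma^{-1}}$ is group-like and commutes with $K$. Moreover $E(g)=F(g)=0$, and
$$\D(y)=y\otimes g+1\otimes y,\qquad yg=\gamma gy,\qquad A=\bigoplus_{j=0}^{m-1}Ky^j.$$
The elements $g^m$ and $y^m$ lie in $K$, and $\D(y^m)=y^m\otimes g^m+1\otimes y^m$.
\end{proposition}
\begin{proof}
The space $I=K\cap E(H)$ is an ideal of $K$, and it is a left coideal by \eqref{hit}. It contains $b=E(s)$, and $\e(b)\neq0$. Since $\e(b)1=\sum S(b_1)b_2\in I$, we have $1\in E(H)$. Taking a homogeneous component gives $y$.

By \eqref{hit}, $\D(y)-1\otimes y\in H\otimes N$. So Lemma \ref{ker} shows that $\D_1(y)=1\otimes y$, and that $\D_\nu(y)=0$ for $\nu\neq1,\gamma^{-1}$. By \eqref{shift},
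$$(E\otimes\id)\D_{\gamma^{-1}}(y)=1\otimes F(y)=(E\otimes\id)(y\otimes g).$$
Thus $\D_{\gamma^{-1}}(y)=y\otimes g$ by Lemma \ref{inj}. We have $\e(g)=\e E(y)=1$, and coassociativity makes $g$ group-like. Hence $F(g)=\partial(g)g=E(g)=FE(y)=F(1)=0$.

By Proposition \ref{local}(b),(d), conjugation by $g$ agrees with $R$ on $A$. So $g$ commutes with $K$ and $yg=\gamma gy$. The $q$-binomial theorem now gives $\D(y^m)$, and $g^m,y^m\in K$ by their degrees.

For $0<j<m$, the element $E(y^j)=(1+\gamma^{-1}+\cdots+\gamma^{1-j})y^{j-1}$ is a nonzero multiple of $y^{j-1}$. Since $E:H_{1,\gamma^{-j}}\to H_{1,\gamma^{1-j}}$ is injective and $K$-linear, induction gives $H_{1,\gamma^{-j}}=Ky^j$.
\end{proof}

\section{The primitive case}

Fix a generator $\zeta$ of $\mu_n$. The last step in the following proof is adapted from \cite[Proposition 7.3]{WLD}.

\begin{lemma}\label{unit}
Suppose that $A=k[y]$ is a polynomial ring, or that $m=1$ and $A=k[x^{\pm1}]$. Then $H=\bigoplus_{i=0}^{n-1}Av^i$ for some group-like element $v\in H_{\zeta,\zeta}$.
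\end{lemma}
\begin{proof}
Right multiplication by a nonzero element of $H^l_{\zeta^{-1}}$ embeds $H^l_\zeta$ in the principal ideal domain $A$. So $H^l_\zeta=Av$ for some $v$. By strong grading the nonzero-divisor $v$ has a left inverse, so it is a unit and $H^l_{\zeta^i}=Av^i$. Scale $v$ so that $\e(v)=1$.

If $m=1$, then $H^l_\zeta=H_{\zeta,\zeta}$. If $A=k[y]$, then $R(v)$ is another generator of $H^l_\zeta$, hence a scalar multiple of $v$, and $\e(v)\neq0$ forces $R(v)=\zeta v$. In both cases $v\in H_{\zeta,\zeta}$, and so $H^r_\zeta=A'v$.

It follows that $\D(v)(v\otimes v)^{-1}$ is a unit of $A\otimes A'$. This is a polynomial or Laurent polynomial ring over the domain $A'$, so its units are pure tensors. Thus $\D(v)$ is a pure tensor, and the counit axiom gives $\D(v)=v\otimes v$.
\end{proof}

\begin{proposition}\label{prim}
If $K=k[z]$, then $H$ is $k[z]$ or an infinite dimensional Taft algebra.
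\end{proposition}
\begin{proof}
If $m=1$, put $y=z$ and $g=1$. If $m>1$, take $y,g$ from Proposition \ref{yg}. Then $g^m=1$, so $y^m$ is a nonzero primitive element of $k[z]$, that is, a multiple of $z$. In either case $A=k[y]$, $\fa=(y)$ and $\D(y)=y\otimes g+1\otimes y$.

Take $v$ as in Lemma \ref{unit}. The units of $A$ are scalars, so $v^n=1$ and $g=v^t$ for some $0\leqslant t<n$. The automorphism $\sigma_\zeta$ of $k[y]$ preserves $\fa$ and acts on $\fa/\fa^2$ by $\zeta$. Hence $vy=\zeta yv$. The elements $y^jv^i$ ($j\geqslant 0$, $0\leqslant i<n$) form a basis of $H$. So $H=k[z]$ if $n=1$, and $H\cong H(n,t,\zeta^{-1})$ if $n>1$.
\end{proof}

\section{The group-like case}

Now let $K=k[x^{\pm1}]$. An automorphism of $K$ preserving $\e$ sends $x$ to $x^{\pm1}$. By Proposition \ref{local}(d), therefore,
\begin{equation}\label{two}
n=m\ \text{ or }\ n=2m,\qquad\text{and}\qquad\sigma_\alpha(x)=x^{-1}\ \text{ for }\alpha\in\mu_n\setminus\mu_m.
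\end{equation}

\begin{proposition}\label{easy}
If $m=1$, then $H$ is $k[x^{\pm1}]$ or $k\mathbb D$. If $m>1$, then the subalgebra $\bigoplus_{\alpha\in\mu_m}H^l_\alpha$ is a generalized Liu algebra $B(m,\omega,\gamma)$; it is all of $H$ when $n=m$.
\end{proposition}
\begin{proof}
Let $m=1$. If $n=1$, then $H=K$. If $n=2$, then $H=K\oplus Kv$ by Lemma \ref{unit}, with $v$ group-like and $vx=x^{-1}v$. The element $v^2$ is a power of $x$ commuting with $v$, so $v^2=1$ and $H\cong k\mathbb D$.

Let $m>1$, and take $y,g$ from Proposition \ref{yg}. Then $g^m=x^\omega$ for some integer $\omega$. The formula for $\D(y^m)$ shows that $y^m$ is a multiple of $1-x^\omega$, and $y^m\neq0$. After rescaling $y$ and possibly inverting $x$, we have $\omega>0$ and \eqref{liu} holds. Since $H^l_{\gamma^{-j}}=Ag^j$, the elements $y^ig^j$ $(0\leqslant i,j<m)$ form a $K$-basis of the subalgebra in question. So it is $B(m,\omega,\gamma)$.
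\end{proof}

\begin{proposition}\label{hard}
If $m>1$ and $n=2m$, then $H\cong D(m,d,\xi)$ for some $d$ and $\xi$.
\end{proposition}
\begin{proof}
Keep $x,y,g,\omega$ from the last proof. Rescale $\partial$ so that
$$E(y)=\lambda,\qquad F(y)=\lambda g,\qquad\text{where }\lambda=1-\gamma^{-1}.$$
One of the two square roots of $\gamma$ has order $2m$; call it $\xi$. Put
$$M=H^l_{\xi^{-1}}=\bigoplus_{i\in\Z/m}M_i,\qquad M_i=H_{\xi^{-1},\,\xi^{-1}\gamma^{-i}}.$$
Then $H=B(m,\omega,\gamma)\oplus\bigoplus_{j=0}^{m-1}g^jM$. Also $E(M_i)\subseteq M_{i-1}$ and $F(M)\subseteq gM$. By \eqref{two}, $xv=vx^{-1}$ for $v\in M$.

\medskip\noindent\emph{Claim 1. We have $\omega=md$ for an integer $d$, and}
\begin{equation}\label{key}
yv=\xi x^dvy\qquad(v\in M).
\end{equation}

The automorphism $\sigma=\sigma_{\xi^{-1}}$ maps $H_{1,\gamma^{-1}}=Ky$ onto itself, so $\sigma(y)=fy$ for a unit $f$ of $K$. It acts by $\xi^{-1}$ on $\fa/\fa^2$, and $y\in\fa\setminus\fa^2$ because $\partial(y)\neq0$. Hence $f=\xi^{-1}x^{-d}$ for some integer $d$, which is \eqref{key}. Applying $\sigma$ to $y^m=1-x^\omega$ gives $-x^{-md}(1-x^\omega)=1-x^{-\omega}$. So $\omega=md$.

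From now on we use the notation of Section 3, and put $h=x^{-d}g$.

\medskip\noindent\emph{Claim 2. There are elements $u_i$ $(i\in\Z/m)$ with $M_i=Ku_i$, $E(u_i)=u_{i-1}$ and $\e(u_i)=\delta_{i,0}$. They satisfy \eqref{xy} and \eqref{ug}.}

Apply $E$ to \eqref{key}, for $v\in M_i$:
$$\lambda v+\gamma^{-1}yE(v)=\xi x^dE(v)y+\lambda\gamma^{-i}x^dv.$$
The first term on the right is $yE(v)$, again by \eqref{key}. Dividing by $\lambda$, we obtain
\begin{equation}\label{yE}
yE(v)=\phi_{i-1}v\qquad(v\in M_i).
\end{equation}
Iterating gives $y^mE^m(v)=(1-x^\omega)v=y^mv$. Thus $E^m=\id$ on $M$.

Right multiplication by a nonzero element of $H_{\xi,\xi}$ embeds $M_0$ in $K$. So $M_0=Ku_0$, and by Lemma \ref{strong} we may assume that $\e(u_0)=1$. Put $u_i=E^{-i}(u_0)$. Then $M_i=Ku_i$, and \eqref{xy} follows from \eqref{key} and \eqref{yE}.

Both $u_0g$ and $gu_0$ generate the left $K$-module $M_0g=gM_0$. So $u_0g=fgu_0$ for a unit $f\in K$ with $\e(f)=1$. From $g^m=x^\omega$ we get $f^m=x^{-2\omega}$, whence $f=x^{-2d}$. For $v\in M$ we have $E(vg)=E(v)g$ and $E(gv)=\gamma^{-1}gE(v)$. Applying the powers of $E$ to $u_0g=x^{-2d}gu_0$ therefore gives \eqref{ug}.

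\medskip\noindent\emph{Claim 3. The coproduct of $u_i$ is given by \eqref{Du}.}

Apply $F$ to \eqref{key}:
$$\lambda gv+yF(v)=\xi x^dF(v)y+\lambda x^dvg.$$
Since $F(v)\in gM$, the first term on the right is $\gamma^{-1}yF(v)$. So $yF(v)=x^dvg-gv$. By Claim 2,
$$yF(u_i)=(\gamma^ix^{-d}-1)gu_i=\gamma^ih\phi_{i-1}u_i=\gamma^{i-1}yhu_{i-1}.$$
Cancel $y$ and iterate, using $F(hw)=\gamma^{-1}hF(w)$ for $w\in H$. This gives
\begin{equation}\label{Fj}
F^j(u_i)=\gamma^{j(i-j)}h^ju_{i-j}.
\end{equation}

Write $\D^{(j)}=\D_{\xi^{-1}\gamma^{-j}}$. Then $\D^{(0)}(u_0)=\Gamma\cdot(u_0\otimes u_0)$ for some $\Gamma\in K\otimes K=k[X^{\pm1},Y^{\pm1}]$. The counit axiom and the $M_0^{\otimes3}$-component of coassociativity read
$$\Gamma(X,1)=\Gamma(1,Y)=1,\qquad \Gamma(XY,Z)\Gamma(X,Y)=\Gamma(X,YZ)\Gamma(Y,Z).$$
As in \cite[Proposition 8.2, Claim 3]{WLD}, we compare degrees. If $w$ is the difference between the highest and lowest exponents of $X$ in $\Gamma$, the last identity gives $2w=w$. So only one power of $X$ occurs in $\Gamma$, and the counit conditions force $\Gamma=1$.

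By \eqref{shift}, $(E\otimes\id)\D^{(j)}=(\id\otimes F)\D^{(j-1)}$. Since $E$ is injective on $M$, induction gives $\D^{(j)}(u_0)=u_j\otimes F^j(u_0)$ for $0\leqslant j<m$. Summing over $j$ and applying $\id\otimes E^{m-i}$, we find
$$\D(u_i)=\sum_{j=0}^{m-1}u_j\otimes F^j(u_i).$$
By \eqref{Fj}, this is \eqref{Du}.

\medskip\noindent\emph{Claim 4. The integer $(m+1)d$ is even, and \eqref{uu} holds.}

Each $u_{-l}u_l$ lies in $H_{\gamma^{-1},\gamma^{-1}}=Kg$. Write $u_0^2=pg$ with $p\in K$. By \eqref{diag}, every $\phi_i$ divides $\phi_{-1}p$. So $p=\rho P_0(1)$ for some $\rho\in K$, and Lemma \ref{prod} gives
$$u_{r-l}u_l=\theta_l\,\rho P_r(\gamma^l)y^rg.$$
As in \cite[Proposition 8.2, Claim 6]{WLD}, strong grading shows that $\rho$ is a unit: indeed $Ag=MM\subseteq\rho Ag$. Since $\e(u_0^2)=1$ and $\e(P_0(1))=m$, we have $\rho=\frac1mx^e$ for some integer $e$. Finally, $u_0$ commutes with $u_0^2=pg$, so $\sigma(p)=x^{2d}p$ by \eqref{ug}. As $\sigma(P_0(1))=x^{(1-m)d}P_0(1)$, this says that $2e=-(m+1)d$. The claim follows.

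\medskip
The claims provide an algebra map $D(m,d,\xi)\to H$ which respects $\D$ and $\e$. It sends the spanning set \eqref{basis} to a $K$-basis of $H$, so it is an isomorphism of bialgebras, and hence of Hopf algebras.
\end{proof}

We can now prove the classification, which is \cite[Theorem 8.3]{WLD}, together with its converse.

\begin{theorem}\label{main}
A Hopf algebra over $k$ is affine, prime and regular of GK-dimension one if and only if it is isomorphic to one of the following:

\emph{(1)} $k[z]$, $k[x^{\pm1}]$, $k\mathbb D$, an infinite dimensional Taft algebra $H(n,t,\xi)$, or a generalized Liu algebra $B(m,\omega,\gamma)$, as in Subsection \ref{examples};

\emph{(2)} a Hopf algebra $D(m,d,\xi)$, as in Subsection \ref{defD}.
\end{theorem}
\begin{proof}
Let $H$ have the stated properties. By Proposition \ref{K}, $K$ is $k[z]$ or $k[x^{\pm1}]$. The first case is settled by Proposition \ref{prim}. In the second case $n\in\{m,2m\}$ by \eqref{two}, and Propositions \ref{easy} and \ref{hard} cover all possibilities. Conversely, the algebras in (1) have these properties by \cite[Section 3]{BZ}, and those in (2) by Propositions \ref{Dalg} and \ref{Dhopf}.
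\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} K. A. Brown and M. Couto, \emph{Affine commutative-by-finite Hopf algebras}, arXiv:1907.10527.

\bibitem{BZ} K. A. Brown and J. J. Zhang, \emph{Prime regular Hopf algebras of GK-dimension one}, Proc. London Math. Soc. (3) 101 (2010), 260--302.

\bibitem{BZ2} K. A. Brown and J. J. Zhang, \emph{Survey on Hopf algebras of GK-dimension 1 and 2}, arXiv:2003.14251.

\bibitem{GZ} K. R. Goodearl and J. J. Zhang, \emph{Noetherian Hopf algebra domains of Gelfand--Kirillov dimension two}, J. Algebra 324 (2010), 3131--3168.

\bibitem{Hu} J. E. Humphreys, \emph{Linear Algebraic Groups}, Graduate Texts in Math. 21, Springer, 1975.

\bibitem{KL} G. R. Krause and T. H. Lenagan, \emph{Growth of Algebras and Gelfand--Kirillov Dimension}, revised edition, Amer. Math. Soc., 2000.

\bibitem{LL} K. Li and G. Liu, \emph{The finite duals of affine prime regular Hopf algebras of GK-dimension one}, arXiv:2103.00495.

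\bibitem{Liu} G. Liu, \emph{On Noetherian affine prime regular Hopf algebras of Gelfand--Kirillov dimension 1}, Proc. Amer. Math. Soc. 137 (2009), 777--785.

\bibitem{Liu2} G. Liu, \emph{A classification result on prime Hopf algebras of GK-dimension one}, arXiv:1804.08973.

\bibitem{LWZ} D.-M. Lu, Q.-S. Wu and J. J. Zhang, \emph{Homological integral of Hopf algebras}, Trans. Amer. Math. Soc. 359 (2007), 4945--4975.

\bibitem{MS} S. Montgomery and L. W. Small, \emph{Fixed rings of Noetherian rings}, Bull. London Math. Soc. 13 (1981), 33--38.

\bibitem{NV} C. N\u{a}st\u{a}sescu and F. Van Oystaeyen, \emph{Methods of Graded Rings}, Lecture Notes in Math. 1836, Springer, 2004.

\bibitem{Sk} S. Skryabin, \emph{New results on the bijectivity of antipode of a Hopf algebra}, J. Algebra 306 (2006), 622--633.

\bibitem{SW} L. W. Small and R. B. Warfield, Jr., \emph{Prime affine algebras of Gelfand--Kirillov dimension one}, J. Algebra 91 (1984), 386--389.

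\bibitem{WLD} J. Wu, G. Liu and N. Ding, \emph{Classification of affine prime regular Hopf algebras of GK-dimension one}, Adv. Math. 296 (2016), 1--54; arXiv:1410.7497.

\bibitem{WZ} Q.-S. Wu and J. J. Zhang, \emph{Noetherian PI Hopf algebras are Gorenstein}, Trans. Amer. Math. Soc. 355 (2003), 1043--1066.

\end{thebibliography}

\end{document}
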